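\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\X}{\mathbf X}
\newcommand{\W}{\mathbb W}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\m}{\mathfrak m}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\PerfG}{\operatorname{Perf}^{\mathbb G_m}}
\newcommand{\thick}{\operatorname{thick}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Id}{\operatorname{Id}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A direct proof of the window theorem for cdgas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chidambaram and Favero that, for a graded semi-free cdga with generators of non-positive weight, the Fourier--Mukai kernel $Q$ identifies perfect complexes on the positive GIT quotient with a grade restriction window. The graded pieces of $Q$ are the ideals generated by the functions of weight at least $a$. These ideals are pulled back from a polynomial ring near each fixed point, and they generate the window. The theorem then follows from the \v{C}ech and Koszul complexes of the variables. We use neither the idempotence of $Q$, nor the Luna slice theorem, nor any earlier window theorem, and the base may be any Noetherian ring. The wall-crossing equivalences and semi-orthogonal decompositions follow.
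\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Varieties related by a flop are expected to have the same derived category \cite{BO,Kaw}. When they are two GIT quotients of one space, this can often be proved by lifting both categories to a single subcategory of the equivariant derived category, called a \emph{grade restriction window}. The method comes from physics \cite{HHP}. It was brought into mathematics by Segal \cite{Seg} and developed in general in \cite{BFK,HL}.

For $\Gm$-actions, Ballard, Diemer and Favero \cite{BDF} realized the lifting functor by an explicit kernel $Q$, which goes back to Drinfeld \cite{Dr}. Chidambaram and Favero \cite{CF} treated singular affine schemes by forming $Q$ for a semi-free commutative differential graded algebra (cdga), and they determined the image of the resulting functor. The purpose of this paper is to prove their theorem directly from the definition of $Q$.

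\subsection{Windows}

Let $k$ be a commutative Noetherian ring, $T$ a smooth $\mathbb Z$-graded $k$-algebra, and $R$ a $\mathbb Z$-graded semi-free cdga with $R^0=T$. This defines a dg-scheme $\X$ with a $\Gm$-action and underlying scheme $X=\Spec T$. Let $J^+$ and $J^-$ be the ideals of $T$ generated by the elements of positive and of negative degree, and let $j_\pm\colon\X^\pm\to\X$ be the open complement of $V(J^\pm)$. Write $\mu_\pm$ for the sum of the weights of the conormal bundle of $V(J^\pm)$ at a fixed point.

The window $\W^+_\X$ is generated by the pullbacks of those perfect complexes on $X$ which, \'etale locally at each fixed point, are built from the $\mathcal O(i)$ with $-\mu_+<i\le0$ (Definition~\ref{def:window}). The kernel $Q_+$ is the restriction of $Q$ to $\X^+\times\X$.

\begin{thm}[Theorem~\ref{thm:window}]\label{thm:A}
If $R$ has $T$-algebra generators of non-positive internal degree, then
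\[
\Phi_{Q_+}\colon\PerfG(\X^+)\longrightarrow\W^+_\X
\]
is an equivalence with inverse $j_+^*$. For $a>-\mu_+$ it sends $j_+^*R(a)$ to the twisted ideal $(T_{\ge a}R)(a)$, and these ideals generate $\W^+_\X$.
\end{thm}

When $k$ is a field, the first assertion is \cite[Theorem 1.2]{CF}. The second assertion gives global generators for a category defined by local conditions, and it is what makes the proof short.

\subsection{Wall-crossing for cdgas}

Suppose that $R$ has $T$-algebra generators of internal degree zero. Theorem~\ref{thm:A} then applies on both sides of the wall, and we may form
\begin{equation}\label{eq:wc}
\Phi^{\mathrm{wc}}_+=j_-^*\circ(-\otimes R(\mu_+-1))\circ\Phi_{Q_+},\qquad
\Phi^{\mathrm{wc}}_-=j_+^*\circ(-\otimes R(\mu_-+1))\circ\Phi_{Q_-}.
\end{equation}
We recover \cite[Theorems 1.3 and 1.4]{CF}.

\begin{thm}[Section~\ref{sec:wc}]\label{thm:B}
Let $R$ have $T$-algebra generators of internal degree zero, and put $N=\mu_++\mu_-$.
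\begin{enumerate}
\item If $N=0$, then $\Phi^{\mathrm{wc}}_+$ and $\Phi^{\mathrm{wc}}_-$ are inverse equivalences between $\PerfG(\X^+)$ and $\PerfG(\X^-)$.
\item Let $T=k[\mathbf x,\mathbf y]$, with variables $\mathbf x$ of positive degree and $\mathbf y$ of negative degree, and put $R^{\Gm}=R/(\mathbf x,\mathbf y)$. There are semi-orthogonal decompositions
\begin{align*}
\PerfG(\X^+)&=\langle\Perf(R^{\Gm})_N,\dots,\Perf(R^{\Gm})_1,\Phi^{\mathrm{wc}}_-\PerfG(\X^-)\rangle&&\text{if }N>0,\\
\PerfG(\X^-)&=\langle\Perf(R^{\Gm})_N,\dots,\Perf(R^{\Gm})_{-1},\Phi^{\mathrm{wc}}_+\PerfG(\X^+)\rangle&&\text{if }N<0.
\end{align*}
In each line the wall-crossing functor is fully faithful, and every $\Perf(R^{\Gm})_n$ is equivalent to $\Perf(R^{\Gm})$.
\end{enumerate}
\end{thm}

The equivalences for singular affine schemes and for the Mukai flop in \cite{CF} are the case of (1) in which $R$ resolves a quotient ring of $T$.

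\subsection{Comparison with the literature}

In \cite{CF}, fullness of $\Phi_{Q_+}$ comes from an idempotence property of $Q$ (Property $P$), two Bousfield triangles and a three-term semi-orthogonal decomposition. The image is found by base change from the window theorem for smooth schemes \cite[Theorem 4.2.9]{BDF}. Both steps depend on the Luna slice theorem. Our proof uses none of this. We check that the two natural maps
\[
M\longleftarrow\Phi_Q(M)\longrightarrow\Phi_{Q_+}(j_+^*M)
\]
are isomorphisms for $M$ in the window, and we write down objects of the window whose restrictions generate $\PerfG(\X^+)$. For both purposes it is enough to have local equations for $V(J^+)$; no \'etale model of $X$ or of its quotient is needed.

Several ingredients are known, and we reprove them. Lemma~\ref{lem:open} is from \cite{BDF,CF}. The \v{C}ech and Koszul calculations on affine space are the usual ones in the subject \cite{Seg,BDF,CF}. Base change formulas similar to \eqref{eq:bc} appear in \cite{BDF} for strongly \'etale maps and in \cite{CF} for $T\to R$. Lemma~\ref{lem:chart} is a weak form of the local structure theory of Bia{\l}ynicki-Birula \cite{BB}. Lifting sheaves by truncating graded modules is an idea of Orlov \cite{Orl}, which Yeung \cite{Yeu} extended to $\mathbb Z$-graded rings. Lemma~\ref{lem:rees} presents $Q$ as an extended Rees algebra, and Li \cite{Li} uses Koszul complexes over such algebras to study weighted blow-ups.

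Halpern-Leistner \cite{HL2} has since proved a window theorem for perfect complexes along any regularly embedded derived $\Theta$-stratum. That result is far more general, and it rests on baric structures and a local structure theorem for derived stacks. It concerns the restriction functor, so to obtain Theorem~\ref{thm:A} from it one must still match the windows and identify the inverse with $\Phi_{Q_+}$.

\subsection{Outline of the paper}

Section~\ref{sec:setup} fixes notation and describes $T$ and the window near a fixed point. Section~\ref{sec:Q} defines $Q$ and contains the main calculation. Theorem~\ref{thm:A} is proved in Section~\ref{sec:windows} and Theorem~\ref{thm:B} in Section~\ref{sec:wc}. Section~\ref{sec:ff}, which is not used elsewhere, recovers the fully faithfulness statement \cite[Proposition 1.1]{CF} for generators of arbitrary degree.

\section{Setup}\label{sec:setup}

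\subsection{Notation}

We keep $k$, $T$ and $R$ as in the introduction, and abbreviate $j=j_+$. The word \emph{degree} refers to the internal grading, which is written as a subscript, and $M(i)_n=M_{i+n}$. As a complex, $R$ consists of free $T$-modules in non-positive cohomological degrees. We write $\thick(\cdots)$ for the thick subcategory generated by a set of objects, and ``generate'' is meant in this sense for categories. In a semi-orthogonal decomposition there are no morphisms from right to left.

\subsection{dg-schemes and perfect objects}

Let $D(\X)$ be the derived category of graded dg $R$-modules, and $D(\X^\pm)$ that of equivariant quasi-coherent dg-modules on $\X^\pm$. Functors between these categories are derived; see \cite{BR} and \cite[Section 2]{CF} for the general formalism. As $X$ and $X^\pm=X\setminus V(J^\pm)$ are quasi-affine, the perfect objects are defined by
\[
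\PerfG(\X)=\thick(R(i):i\in\mathbb Z),\qquad\PerfG(\X^\pm)=\thick(j_\pm^*R(i):i\in\mathbb Z).
\]
We have $j^*j_*\cong\Id$. For any homogeneous generators $t_1,\dots,t_n$ of $J^+$, the \v{C}ech complex gives an exact triangle
\begin{equation}\label{eq:cech}
\Gamma M\longrightarrow M\longrightarrow j_*j^*M,\qquad\Gamma M=M\otimes_T\bigotimes_{\nu=1}^n\,(T\to T_{t_\nu}).
\end{equation}

\subsection{Fixed points}

A closed fixed point of $X$ is a maximal ideal $\m\supseteq J^++J^-$. We let $\mu_\pm$ be the sum of the degrees of a homogeneous basis of the conormal space $J^\pm/\m J^\pm$, so that $\mu_+\ge0\ge\mu_-$. We assume that these numbers do not depend on $\m$. This holds on affine space, and it holds when the fixed locus is connected, as is assumed in \cite{CF}.

We say that a statement holds \emph{near $\m$} if it holds after replacing $T$ and $R$ by $T_h$ and $R_h$ for some $h\in T_0\setminus\m$. Homogeneous elements outside $\m$ have degree zero. So a homogeneous ideal not contained in $\m$ is the unit ideal near $\m$, and a finitely generated graded module with zero fibre at $\m$ vanishes near $\m$.

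\begin{lem}\label{lem:cover}
Choose $h_\m\in T_0\setminus\m$ for each closed fixed point $\m$. Then $X^+$ and the open sets $\{h_\m\ne0\}$ cover $X$.
\end{lem}

\begin{proof}
Otherwise some maximal ideal $\mathfrak n$ of $T_0$ contains all the $h_\m$ and also $J^+\cap T_0=\sum_{n>0}T_nT_{-n}$. Then $\m=\mathfrak n\oplus\bigoplus_{n\ne0}T_n$ is a closed fixed point containing $h_\m$, a contradiction.
\end{proof}

\begin{defin}
A \emph{chart} is a flat map of graded $k$-algebras $P=k[x_1,\dots,x_l]\to T$ such that $J^+=(x_1,\dots,x_l)T$ and the degrees $d_\nu=\deg x_\nu$ are positive with sum $\mu_+$.
\end{defin}

\begin{lem}\label{lem:chart}
There is a chart near every closed fixed point $\m$.
\end{lem}

\begin{proof}
Choose homogeneous elements $x_1,\dots,x_l$ of positive degree whose classes form a basis of $V=J^+/\m J^+$. They generate $J^+$ near $\m$.

Let $\partial\colon T\to V$ send a homogeneous element to its class if its degree is positive, and to zero otherwise. This is a $k$-derivation. Indeed, it is $T_0$-linear and kills $T_0$. If $t$ and $t'$ have non-zero degrees, then both lie in $\m$, so $t\,\partial t'+t'\,\partial t=0$; and $\partial(tt')=0$ because $\deg tt'>0$ forces $tt'\in\m J^+$.

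It follows that the $dx_\nu$ are linearly independent in the fibre of $\Omega_{T/k}$ at $\m$. The zero locus of $dx_1\wedge\dots\wedge dx_l$ is cut out by a homogeneous ideal, so near $\m$ they are independent in every fibre. Since $T$ is smooth over $k$, this is the Jacobian criterion for $P\to T$ to be smooth \cite[17.11.1]{EGA}, and smooth maps are flat.
\end{proof}

\subsection{Defining windows}

\begin{defin}[\cite{CF}]\label{def:window}
Let $\W^+_X$ consist of those $A\in\PerfG(X)$ such that every fixed point has an equivariant affine \'etale neighborhood $\Spec S$ with
\[
A\otimes_TS\in\thick(S(i):-\mu_+<i\le0).
\]
The \emph{window} is $\W^+_\X=\thick(A\otimes_TR:A\in\W^+_X)\subseteq\PerfG(\X)$. The window $\W^-_\X$ is defined in the same way from the range $0\le i<-\mu_-$.
\end{defin}

The usual argument with minimal complexes shows that Zariski neighborhoods suffice.

\begin{lem}\label{lem:zariski}
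If $A\in\W^+_X$, then $A\in\thick(T(i):-\mu_+<i\le0)$ near every closed fixed point $\m$.
\end{lem}

\begin{proof}
Represent $A$ by a bounded complex of finitely generated graded projective modules. Lifting homogeneous bases of their fibres, we see that they are graded free near $\m$. If a matrix entry of the differential lies outside $\m$, invert it and split off a contractible summand. After finitely many steps the differential vanishes modulo $\m$.

Take $S$ as in Definition~\ref{def:window}. The graded algebra $S/\m S$ is non-zero, reduced and finite-dimensional over $T/\m$, so it is concentrated in degree zero. Hence the cohomology of $A\otimes_TS/\m S$ lies in degrees $[0,\mu_+)$. This complex has zero differential, so only the $T(i)$ with $-\mu_+<i\le0$ occur in $A$.
\end{proof}

\section{The kernel $Q$}\label{sec:Q}

\subsection{Defining $Q$}

Let $\Delta=R[u,u^{-1}]$, and define $p,s\colon R\to\Delta$ on homogeneous elements by $p(r)=r$ and $s(r)=ru^{\deg r}$. We give $\Delta$ the bigrading
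\[
\deg p(r)=(\deg r,0),\qquad\deg s(r)=(0,\deg r),\qquad\deg u=(-1,1).
\]

\begin{defin}[\cite{BDF,CF}]
The kernel $Q=Q(R)$ is the dg-subalgebra of $\Delta$ generated by $p(R)$, $s(R)$ and $u$. We regard it as an object on $\X\times\X$ through $p\otimes s$, and put $Q_+=(j\times\Id)^*Q$.
\end{defin}

A bigraded dg $R\otimes_kR$-module $K$ defines the Fourier--Mukai functor
\[
\Phi_K(M)=(M\otimes^L_RK)_{(0,*)}.
\]
The tensor product uses the first action $p$, and $R$ acts on the result through the second action $s$. Thus $\Phi_K(R(a))=K_{(a,*)}$. The map $m\mapsto m\otimes u^{\deg m}$ identifies $\Id$ with $\Phi_\Delta$, so the inclusion $Q\subseteq\Delta$ gives a natural transformation
\[
\epsilon\colon\Phi_Q\longrightarrow\Id.
\]
By the projection formula and flat base change, $\Phi_{Q_+}=\Phi_Q\circ j_*$. For $h\in T_0$ we have $p(h)=s(h)$, so the formation of $Q$, $\Phi_Q$ and $\epsilon$ commutes with inverting $h$.

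Reversing the grading of $R$ interchanges $\X^+$ and $\X^-$, replaces $\mu_\pm$ by $-\mu_\mp$, and produces the same algebra $Q$ with $p$ and $s$ interchanged. We define $\Phi_{Q_-}\colon D(\X^-)\to D(\X)$ by this symmetry.

\subsection{Some properties of $Q$}

The next two lemmas need no assumption on the generators of $R$.

\begin{lem}\label{lem:rees}
The map $\epsilon_{R(a)}\colon Q_{(a,*)}\to R(a)$ is the inclusion of the twisted ideal $(R_{\ge a}R)(a)$. In particular, it is an isomorphism for $a\le0$.
\end{lem}

\begin{proof}
The identification $R(a)\cong\Delta_{(a,*)}$ is $r\mapsto u^{-a}s(r)$. The submodule $Q_{(a,*)}$ is spanned by the products $u^np(r)s(r')$ with $n=\deg r-a\ge0$, and such a product equals $u^{-a}s(rr')$. If $a\le0$, then $1\in R_{\ge a}$.
\end{proof}

\begin{lem}\label{lem:open}
The map $j^*\epsilon$ is an isomorphism. Hence $j^*\circ\Phi_{Q_+}\cong j^*j_*\cong\Id$.
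\end{lem}

\begin{proof}
Let $t\in T$ be homogeneous of positive degree. Inverting $s(t)=u^{\deg t}p(t)$ in $Q$ inverts $u$, and $Q[u^{-1}]=\Delta$. So $\epsilon$ is an isomorphism on $\{t\ne0\}$, and these sets cover $X^+$.
\end{proof}

\subsection{$Q$ over a chart}

\begin{lem}\label{lem:local}
Suppose that $R$ has $T$-algebra generators of non-positive degree and that there is a chart $P\to T$. Then for every $a>-\mu_+$:
\begin{enumerate}
\item $\Phi_Q(\Gamma R(a))=0$;
\item $Q_{(a,*)}\in\thick(R(i):-\mu_+<i\le0)$.
\end{enumerate}
\end{lem}

\begin{proof}
The assumption on the generators gives $R_{>0}\subseteq J^+R$. That is, $R_n=\sum_\nu x_\nu R_{n-d_\nu}$ for $n>0$. By induction $R_n\subseteq P_{\ge n}R$ for all $n$, the case $n\le0$ being trivial. Since $R$ is flat over $P$, we obtain
\[
R_{\ge n}R=P_{\ge n}R\cong P_{\ge n}\otimes_PR\qquad\text{for all }n.
\]
By Lemma~\ref{lem:rees}, applied to $P$ and to $R$, this says that $q\otimes r\mapsto q\,s(r)$ is an isomorphism
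\begin{equation}\label{eq:bc}
Q(P)\,{}_s\!\otimes_PR\cong Q(R).
\end{equation}
Here $Q(P)=k[x_1,\dots,x_l,u]$, where $x_\nu=p(x_\nu)$ has first degree $d_\nu$ and $u$ has first degree $-1$. The functor $-\otimes_PR$ in \eqref{eq:bc} respects the first degree. It also preserves acyclicity, since $R$ is a bounded above complex of flat $P$-modules.

(1) By \eqref{eq:cech}, $\Phi_Q(\Gamma R(a))$ is the part of first degree $a$ in the extended \v{C}ech complex of $x_1,\dots,x_l$ on $Q(R)$. On $Q(P)$, the cohomology of this complex is
\[
x_1^{-1}\cdots x_l^{-1}\,k[x_1^{-1},\dots,x_l^{-1},u],
\]
which lies in first degrees $\le-\mu_+$. Now apply \eqref{eq:bc}.

(2) The Koszul complex of $x_1,\dots,x_l$ on $Q(P)$ resolves $k[u]$, which lies in first degrees $\le0$. For $a>0$, taking first degree $a$ and applying \eqref{eq:bc} therefore gives an exact sequence of graded dg $R$-modules
\[
0\longrightarrow Q_{(a-\mu_+,*)}\longrightarrow\cdots\longrightarrow\bigoplus_\nu Q_{(a-d_\nu,*)}\longrightarrow Q_{(a,*)}\longrightarrow0.
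\]
The terms before the last are sums of $Q_{(b,*)}$ with $-\mu_+<b<a$. The claim follows by induction on $a$, because $Q_{(b,*)}=R(b)$ for $b\le0$.
\end{proof}

\section{Windows and wall-crossings}

\subsection{Windows}\label{sec:windows}

In this subsection $R$ has $T$-algebra generators of non-positive degree.

\begin{lem}\label{lem:zigzag}
For $M\in\W^+_\X$, both natural maps
\begin{equation}\label{eq:zigzag}
M\xleftarrow{\ \epsilon\ }\Phi_Q(M)\longrightarrow\Phi_Q(j_*j^*M)=\Phi_{Q_+}(j^*M)
\end{equation}
are isomorphisms.
\end{lem}

\begin{proof}
The objects for which this holds form a thick subcategory, so we may take $M=A\otimes_TR$ with $A\in\W^+_X$. Both maps are isomorphisms over $X^+$ by Lemma~\ref{lem:open}. By Lemma~\ref{lem:cover}, it remains to work near a closed fixed point. By Lemmas~\ref{lem:chart} and~\ref{lem:zariski}, we may then assume that there is a chart and that $M=R(i)$ with $-\mu_+<i\le0$.

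Since $i\le0$, the left map is an isomorphism by Lemma~\ref{lem:rees}. Since $i>-\mu_+$, the right map is an isomorphism by Lemma~\ref{lem:local}(1).
\end{proof}

\begin{thm}\label{thm:window}
The functors $\Phi_{Q_+}$ and $j^*$ are inverse equivalences between $\PerfG(\X^+)$ and $\W^+_\X$. For $a>-\mu_+$ we have $\Phi_{Q_+}(j^*R(a))\cong(T_{\ge a}R)(a)$, and these objects generate $\W^+_\X$.
\end{thm}

\begin{proof}
Let $a>-\mu_+$, and consider the finitely generated graded $T$-module
\[
G_a=(T_{\ge a}T)(a)=Q(T)_{(a,*)}.
\]
It agrees with $T(a)$ on $X^+$. Near each closed fixed point it lies in $\thick(T(i):-\mu_+<i\le0)$, by Lemma~\ref{lem:chart} and Lemma~\ref{lem:local}(2) for $R=T$. It is therefore perfect, by Lemma~\ref{lem:cover}, and belongs to $\W^+_X$. Thus $G_a\otimes_TR=(T_{\ge a}R)(a)$ is an object of $\W^+_\X$ restricting to $j^*R(a)$. By Lemma~\ref{lem:zigzag} it is isomorphic to $\Phi_{Q_+}(j^*R(a))$.

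Choose generators of $J^+$ that are homogeneous of positive degree. Their Koszul complex is exact on $X^+$, so each $j^*R(i)$ lies in $\thick(j^*R(i'):i'>i)$. By descending induction, the $j^*R(a)$ with $a>-\mu_+$ generate $\PerfG(\X^+)$. Hence $\Phi_{Q_+}$ maps $\PerfG(\X^+)$ into $\W^+_\X$. Its two composites with $j^*$ are isomorphic to the identity by Lemmas~\ref{lem:open} and~\ref{lem:zigzag}. Being an equivalence, it takes generators to generators.
\end{proof}

\begin{rem}\label{rem:affine}
If $T=k[\mathbf x,\mathbf y]$, then $k[\mathbf x]\to T$ is a chart. Lemma~\ref{lem:local}(2) then applies to the generators $G_a$ without localizing, and gives $\W^+_\X=\thick(R(i):-\mu_+<i\le0)$.
\end{rem}

\subsection{Wall-crossings}\label{sec:wc}

We deduce Theorem~\ref{thm:B} by the standard comparison of windows, as in \cite{CF}.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Applying Theorem~\ref{thm:window} to the given grading and to its reverse, we obtain equivalences $\Phi_{Q_\pm}\colon\PerfG(\X^\pm)\to\W^\pm_\X$ with inverses $j_\pm^*$.

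(1) If $N=0$, adding $\mu_+-1$ carries the integers in $(-\mu_+,0]$ onto those in $[0,-\mu_-)$. So the twist by $\mu_+-1$ is an equivalence $\W^+_\X\to\W^-_\X$, and its inverse is the twist by $\mu_-+1$.

(2) By symmetry we may assume $N>0$. Put $\W_c=\thick(R(i):c\le i\le0)$. By Remark~\ref{rem:affine},
\[
\W^-_\X\otimes R(\mu_-+1)=\W_{\mu_-+1}\subseteq\W_{1-\mu_+}=\W^+_\X.
\]
Hence $\Phi^{\mathrm{wc}}_-$ is fully faithful with image $j^*\W_{\mu_-+1}$.

The cdga $E=R/(\mathbf y)$ lies in non-negative degrees, and $E_0\cong R^{\Gm}$. Thus
\begin{equation}\label{eq:orth}
\RHom(R(i),E)=E_{-i}=0\qquad\text{for }i>0.
\end{equation}
The Koszul resolution on $\mathbf y$ shows that the cone of $R\to E$ lies in $\thick(R(i):0<i\le-\mu_-)$. This has two consequences.

First, by \eqref{eq:orth}, the map $\RHom(E,E)\to\RHom(R,E)=E_0$ is an isomorphism, and so the action map $E_0\to\RHom(E,E)$ is its inverse. Therefore $-\otimes^L_{E_0}E$ is an equivalence $\Perf(R^{\Gm})\to\thick(E)$.

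Second, for $c\le\mu_-$ the category $\W_c$ is generated by $E(c)$ and $\W_{c+1}$, and \eqref{eq:orth} gives
\[
\W_c=\langle\thick(E(c)),\W_{c+1}\rangle.
\]
The right side is already thick, because its decomposition triangles are functorial and idempotents split in $D(\X)$. Use this for $c=1-\mu_+,\dots,\mu_-$ and apply $j^*$. We obtain the stated decomposition, with $\Perf(R^{\Gm})_n=\thick(j^*E(\mu_-+1-n))$.
\end{proof}

\begin{rem}
Our signs for $\mu_\pm$, and the twist in $\Phi^{\mathrm{wc}}_+$, are those of \cite[Section 4]{CF}. The twists printed in \cite[Theorem 1.3]{CF} agree with \eqref{eq:wc} under the opposite sign convention for $\mu_\pm$. The extra components for $N>0$ are described in \cite[Section 4]{CF} by twists of $R/(\mathbf x)$. That module vanishes on $\X^+$, and should be read as $R/(\mathbf y)$.
\end{rem}

\subsection{Fully faithfulness in general}\label{sec:ff}

The proofs of Theorems~\ref{thm:A} and~\ref{thm:B} are complete. We close by showing that charts also give the idempotence of $Q$, and with it \cite[Proposition 1.1]{CF}.

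\begin{prop}
For any semi-free $R$, the functor $\Phi_{Q_+}\colon D(\X^+)\to D(\X)$ is fully faithful.
\end{prop}

\begin{proof}
Put $C=\Delta/Q$, so that $\Phi_C$ is the cone of $\epsilon$. By Lemmas~\ref{lem:rees} and~\ref{lem:open}, $C$ lies in positive first degrees and $j^*\Phi_C=0$. We claim that
\begin{equation}\label{eq:QC}
\big(\Phi_C\Phi_QR(a)\big)_b=\big(Q_{(a,*)}\otimes^L_RC_{(*,b)}\big)_0=0\qquad\text{for all }a,b.
\end{equation}
By Lemmas~\ref{lem:cover} and~\ref{lem:chart}, we may assume that there is a chart $P\to T$. Forget the differentials, and let $P'\subseteq R$ be obtained from $P$ by adjoining the free generators of positive degree. Then $P'$ lies in non-negative degrees, $R$ is flat over $P'$, and $R_{>0}\subseteq P'_{>0}R$. As in Lemma~\ref{lem:local}, $Q_{(a,*)}=P'_{\ge a}(a)\otimes_{P'}R$. This module has a free resolution with generators of non-negative degree. So the groups $\operatorname{Tor}^R_n(Q_{(a,*)},C_{(*,b)})$, computed without differentials, vanish in degree zero.

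Now choose an exact sequence $\cdots\to F_1\to F_0\to Q_{(a,*)}\to0$ in which the $F_n$ are semi-free dg-modules in non-positive cohomological degrees. The third-quadrant double complex $(F_\bullet\otimes_RC_{(*,b)})_0$ computes the derived tensor product in \eqref{eq:QC}, and we have just shown that it is exact in the direction of $n$. This proves \eqref{eq:QC}. Reversing the grading gives $(C_{(a,*)}\otimes^L_RQ_{(*,b)})_0=0$ as well. Since these functors preserve direct sums, $\Phi_C\Phi_Q=0=\Phi_Q\Phi_C$.

Let $M=\Phi_Q(j_*F)$ with $F\in D(\X^+)$. Then $\Phi_CM=0$. Applying $\Gamma$ to the triangle $M\to j_*F\to\Phi_C(j_*F)$ gives $\Gamma M\cong\Phi_C(j_*F)[-1]$, so $\Phi_Q\Gamma M=0$. Thus both maps in \eqref{eq:zigzag} are isomorphisms on the essential image of $\Phi_{Q_+}$. With Lemma~\ref{lem:open}, this shows that $\Phi_{Q_+}$ is an equivalence onto that image.
\end{proof}

\end{document}
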